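\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[H\"older exponent of the Minkowski function]{The H\"older exponent of the\\ $n$-dimensional Minkowski function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panti proved that the M\"onkemeyer continued fraction map of the $n$-simplex is conjugate to a tent map by a unique homeomorphism $\Phi$. We show that $\Phi$ is H\"older continuous in every dimension, that its best exponent $\alpha_n$ is attained, and that $\alpha_n$ is given by a formula in the eigenvalues of the periodic orbits. As $n\to\infty$, the product $\alpha_n2^{n/2}\log n$ tends to $1/\sqrt2$ along odd $n$ and to $3/4$ along even $n$. The modulus of continuity of $\Phi^{-1}$ has exact order $1/\log(1/\delta)$.
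\end{abstract}

\maketitle

\section{Preliminaries}

Minkowski's Question Mark function is the conjugacy between the Farey map and the tent map of the unit interval. Although it is singular, its uniform regularity is known precisely:
\begin{enumerate}
\item it is H\"older of exponent $\log2/\bigl(2\log\frac{1+\sqrt5}{2}\bigr)$, and of no larger exponent;
\item the modulus of continuity of its inverse has order $1/\log(1/\delta)$.
\end{enumerate}
Property (1) is a theorem of Salem~\cite{salem}, while (2) reflects the indifferent fixed point of the Farey map. Analogues of (1) for other one-dimensional continued fractions were obtained by Boca and Linden~\cite{bocalinden} and by Panti~\cite{billiards,attractors}, who related the exponent to a joint spectral radius.

The main theorem of~\cite{panti} provides, for every $n$, a unique homeomorphism $\Phi$ of the $n$-simplex conjugating the M\"onkemeyer map with a tent map. The choice of algorithm is canonical: by~\cite{onlyone}, up to symmetry it is the only contractive unimodular splitting of a simplex in two whose associated map is continuous. Garrity and McDonald~\cite{garrity} studied the singularity of similar constructions for other two-dimensional algorithms. The continuity of $\Phi$ is obtained in~\cite{panti} by compactness, and we know of no earlier estimate of its modulus for $n\ge2$.

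Here we extend (1) and (2) to every dimension. For $n\ge2$ the maps involved are not conformal and the cylinders can be arbitrarily thin, so it does not suffice to compare the sizes of corresponding cylinders. In \S2 we prove that the H\"older exponents of $\Phi$ form an interval $(0,\alpha_n]$, give a formula for $\alpha_n$, and show that (2) holds unchanged. In \S3 we solve asymptotically the extremal problem contained in that formula, obtaining
$$
\alpha_n\sim\frac{2^{-(n+1)/2}}{\log n}\quad(n\text{ odd}),\qquad
\alpha_n\sim\frac{3\cdot2^{-(n+4)/2}}{\log n}\quad(n\text{ even}).
$$
Logarithms are natural. The formula allows each $\alpha_n$ to be computed to any accuracy, but we do not obtain a closed form for an individual $n\ge2$.

\section{The best H\"older exponent}

We use barycentric coordinates, which differ from the coordinates of~\cite{panti} by an affine change. Let $e_0,\ldots,e_n$ be the standard basis of $\R^{n+1}$, let $\Delta$ be its convex hull, and let $E=\{x:\sum x_j=0\}$. We write $\abs{x}$ for the $\ell^1$ norm, $\norm{\cdot}$ for the corresponding operator norm, and $[x]=x/\abs{x}$. For $a=0,1$ define
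$$
A_ae_0=e_a,\qquad A_ae_j=e_{j+1}\quad(1\le j<n),\qquad A_ae_n=e_0+e_1,
$$
and define $B_a$ in the same way, except that $B_ae_n=(e_0+e_1)/2$. Thus
\begin{equation}\label{inv}
A_0^{-1}x=(x_0-x_1,x_2,\ldots,x_n,x_1),\qquad
A_1^{-1}x=(x_1-x_0,x_2,\ldots,x_n,x_0).
\end{equation}
The \emph{M\"onkemeyer map} and the \emph{tent map} of $\Delta$ are
\begin{align*}
M(x)&=\bigl[(\abs{x_0-x_1},x_2,\ldots,x_n,\min(x_0,x_1))\bigr],\\
T(x)&=(\abs{x_0-x_1},x_2,\ldots,x_n,2\min(x_0,x_1)).
\end{align*}
For a word $w=a_1\ldots a_t$ of length $\abs w=t$, put $A_w=A_{a_1}\cdots A_{a_t}$ and $B_w=B_{a_1}\cdots B_{a_t}$. The cylinders of $M$ and $T$ are the simplexes $\Delta_w=[A_w\Delta]$ and $\Gamma_w=B_w\Delta$. We take two facts from~\cite{panti}.
\begin{itemize}
\item[(P1)] There is exactly one homeomorphism $\Phi$ of $\Delta$ with $\Phi\circ M=T\circ\Phi$. It satisfies $\Phi([A_wx])=B_w\Phi(x)$ for all $w$ and all $x\in\Delta$ \cite[Theorem~2.1, Proposition~3.1]{panti}.
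\item[(P2)] If $\abs w=n(n+1)/2$, then $B_w$ is \emph{scrambling}: any two of its columns have positive entries in a common row \cite[proof of Lemma~2.3]{panti}.
\end{itemize}

For a column-stochastic matrix $S$, the norm $\norm{S}_E$ of its restriction to $E$ is half the largest distance between two columns. Writing $\rho$ for the spectral radius, we set
\begin{align*}
b(w)&=\norm{B_w}_E=\tfrac12\diam\Gamma_w, & \kappa(w)&=\norm{A_w}\,\norm{A_w^{-1}},\\
\sigma(w)&=\rho(B_w|_E), & \lambda(w)&=\rho(A_w)\,\rho(A_w^{-1}).
\end{align*}
Both $b$ and $\kappa$ are submultiplicative. By (P2), $b(w)$ decays exponentially in $\abs w$, uniformly in $w$. Hence the number
\begin{equation}\label{alpha}
\alpha_n=\inf\Bigl\{\frac{-\log\sigma(w)}{\log\lambda(w)}:\lambda(w)>1\Bigr\}
\end{equation}
is positive.

\begin{theorem}\label{main}
Let $n\ge1$.
\begin{itemize}
\item[(i)] $\Phi$ is H\"older of exponent $\beta>0$ if and only if $\beta\le\alpha_n$.
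\item[(ii)] There are $c,C>0$ such that, for $0<\delta\le1/2$,
$$
\frac{c}{\log(1/\delta)}\le\sup_{\abs{p-q}\le\delta}\abs{\Phi^{-1}(p)-\Phi^{-1}(q)}\le\frac{C}{\log(1/\delta)}.
$$
\end{itemize}
\end{theorem}

We first translate H\"older continuity into an inequality between $b$ and $\kappa$, then pass from norms to eigenvalues, and finally treat the inverse. In this section $c$ and $C$ denote varying positive constants that depend only on $n$ and $\beta$. We shall often use the identities
\begin{equation}\label{parab}
A_0^n=I+e_0\ell_0,\qquad B_0^n|_E=\tfrac12I,\qquad\text{where }\ell_0(x)=x_1+\cdots+x_n.
\end{equation}

A point has boundedly many expansions~\cite[Remark~1.2(5)]{onlyone}. We need a version of this fact for segments. Put $K=(n+1)^2$.

\begin{lemma}\label{segment}
Let $J\subseteq\Delta$ be a nondegenerate segment. There are $k\le K$ and words $u_0,\ldots,u_k$ such that $J$ is covered by the $2^k$ simplexes $\Delta_w$ with
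$$
w=u_0a_1u_1\ldots a_ku_k,\qquad a_1,\ldots,a_k\in\{0,1\},
$$
and such that $\diam M^tJ\ge1/(n+1)$, where $t$ is the common length of these words. The same holds for $T$ and the simplexes $\Gamma_w$.
\end{lemma}

\begin{proof}
Let $Z_s$ be the set of indices $j$ such that $x_j$ vanishes somewhere on $M^sJ$. Call $s$ a \emph{cut} if $M^sJ$ meets $\{x_0=x_1\}$. Since $M^sJ$ is connected, all points of $J$ have the same digit at a time which is not a cut, and $s$ is a cut whenever $\{0,1\}\subseteq Z_s$. Call cuts of this last kind \emph{idle}. By the formula for $M$:
\begin{itemize}
\item $0\in Z_{s+1}$ iff $s$ is a cut;
\item for $1\le j<n$, $j\in Z_{s+1}$ iff $j+1\in Z_s$;
\item $n\in Z_{s+1}$ iff $Z_s$ meets $\{0,1\}$.
\end{itemize}
So the size of $Z_s$ increases by one at every non-idle cut, and is otherwise constant.

Let $t\le\infty$ be the first time with $Z_t=\{0,\ldots,n\}$. Before $t$ there are at most $n+1$ non-idle cuts. A maximal run of idle cuts starts at time $0$ or just after a non-idle cut. Before $t$ such a run has length less than $n$, because $n$ consecutive idle cuts starting at $s$ force $Z_s=\{0,\ldots,n\}$. Hence there are at most $K$ cuts before $t$.

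If $t$ were infinite, the connected set $\Phi(J)$ would be covered by $2^K$ arbitrarily small simplexes $\Gamma_w$, and would be a point. So $t$ is finite, and we take for $u_0,\ldots,u_k$ the digit strings between the cuts. The set $M^tJ$ meets every facet of $\Delta$, so its diameter is at least $1/(n+1)$. The proof for $T$ is the same.
\end{proof}

The next lemma says that no affine function of $\Phi$ is constant along all the lines of a pencil.

\begin{lemma}\label{pencil}
Let $0\ne\xi\in\R^{n+1}$, and let $f$ be a nonzero linear form on $E$. There is $x$ such that $x$ and $x+\xi$ have positive coordinates and $f\bigl(\Phi([x+\xi])-\Phi([x])\bigr)\ne0$.
\end{lemma}

\begin{proof}
Call $(\xi,f)$ \emph{degenerate} if the conclusion fails. Degeneracy is preserved by nonzero scalings and by nonzero limits. By (P1), it passes from $(\xi,f)$ to $(A_w^{-1}\xi,fB_w)$.

Let $(\xi,f)$ be degenerate. By~\eqref{parab}, so is $(\xi-m\ell_0(\xi)e_0,f)$ for every $m\ge0$. If $\ell_0(\xi)\ne0$, then $(e_0,f)$ is degenerate. Since $[x+me_0]\to e_0$, this gives $f(\Phi(e_0)-\Phi(p))=0$ for all $p\in\Delta$, contradicting the surjectivity of $\Phi$. Hence $\ell_0(\xi)=0$, and likewise $\ell_0(\eta)=0$ for every $\eta=A_w^{-1}\xi$.

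Now $\ell_0(A_1^{-1}\eta)-\ell_0(\eta)=\eta_0-\eta_1$, so all these vectors have $\eta_0=\eta_1$. By~\eqref{inv}, those with $w$ nonempty have $\eta_0=\eta_1=0$. Lengthening $w$ brings $\eta_2,\ldots,\eta_n$ in turn to position $1$. Therefore $\eta=0$, which is absurd.
\end{proof}

\begin{proposition}\label{criterion}
$\Phi$ is H\"older of exponent $\beta$ if and only if $\sup_w b(w)\kappa(w)^\beta<\infty$.
\end{proposition}

\begin{proof}
We use the inequality $\abs{[x]-[y]}\le2\abs{x-y}/\abs x$. Since $\abs{A_w^{-1}x}\ge1/\norm{A_w}$ on $\Delta$, it shows that $M^{\abs w}$ is $2\kappa(w)$-Lipschitz on $\Delta_w$.

Suppose the supremum is finite. Apply Lemma~\ref{segment} to the segment $J$ joining $p$ and $q$, and put $P=\prod_i\kappa(u_i)$. Each of the $2^k$ words $w$ satisfies
$$
\kappa(w)\le CP,\qquad b(w)\le\prod_ib(u_i)\le CP^{-\beta}.
$$
The first bound gives $1/(n+1)\le\diam M^tJ\le CP\abs{p-q}$. As $\Phi(J)$ is connected, the second gives
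$$
\abs{\Phi(p)-\Phi(q)}\le\sum_w\diam\Gamma_w\le CP^{-\beta}\le C\abs{p-q}^\beta.
$$

For the converse we use Lemma~\ref{pencil} and compactness. They yield $c>0$ such that, for all $\xi$ and $f$ of norm $1$, there is $x$ for which all coordinates of $x$ and $x+\xi$ are at least $c$ and $\abs{f(\Phi([x+\xi])-\Phi([x]))}\ge c$. Given $w$, choose $\xi$ with $\abs{A_w\xi}=1/\norm{A_w^{-1}}$. Choose also a form $g$ on $E$ of norm $1$ such that $f=gB_w/b(w)$ has norm $1$. Let $p=[A_wx]$ and $q=[A_w(x+\xi)]$. Since $A_w$ is nonnegative, $\abs{A_wx}\ge c\norm{A_w}$. Therefore
$$
\abs{p-q}\le\frac{2}{c\,\kappa(w)},\qquad\abs{\Phi(p)-\Phi(q)}\ge c\,b(w),
$$
and a H\"older condition of exponent $\beta$ bounds $b(w)\kappa(w)^\beta$.
\end{proof}

To reach the endpoint $\beta=\alpha_n$ we append a bounded word that makes several spectral radii comparable to the corresponding norms at once. This idea goes back to Abels, Margulis and Soifer~\cite{ams}; see~\cite{bochimorris} for the use of Zariski connectedness with products of norms.

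\begin{lemma}\label{closing}
There is $c>0$ such that for every word $w$ some word $v$ satisfies $\sigma(wv)\ge c\,b(w)$ and $\lambda(wv)\ge c\,\kappa(w)$.
\end{lemma}

\begin{proof}
In this proof $B_v$ is restricted to $E$. We claim that, for all nonzero endomorphisms $X,Y$ of $\R^{n+1}$ and $Z$ of $E$, there is $v$ with
\begin{equation}\label{traces}
\tr(XA_v)\,\tr(YA_v^{-1})\,\tr(ZB_v)\ne0.
\end{equation}
Granting this, compactness allows us to bound the three traces away from $0$ when $X,Y,Z$ have norm $1$. The lemma follows on taking for $X,Y,Z$ the normalizations of $A_w,A_w^{-1},B_w$.

First, $B_0$ and $B_1$ act irreducibly on $E\otimes\C$. Indeed, $(B_1-B_0)x=x_0(e_1-e_0)$. So an invariant subspace on which $x_0$ is not identically zero contains all the vectors $B_0^{j-1}(e_1-e_0)=e_j-e_0$, $1\le j\le n$. If instead $x_0$ vanishes on it, then invariance under $B_0$ shows successively that $x_n,\ldots,x_1$ vanish too. By Burnside's theorem there is $u$ with $\tr(ZB_u)\ne0$.

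Let $G$ be the Zariski closure in $\GL_{n+1}\C\times\GL(E\otimes\C)$ of the monoid of all pairs $(A_v,zB_v)$, $z\in\C^*$; it is a group. Let $H$ be the identity component of $\{h:(h,I)\in G\}$. By~\eqref{parab}, $H$ contains the one-parameter groups $I+\C A_ve_0\ell_0A_v^{-1}$. For $v=0^{j-1}1$, $1\le j\le n$, formula~\eqref{inv} gives
$$
A_ve_0\ell_0A_v^{-1}=e_j\ell_j,\qquad\ell_j(x)=x_0+\sum_{i>j}x_i.
$$
The forms $\ell_0,\ldots,\ell_n$ are a basis, so a nonzero $H$-invariant subspace contains some $e_j$. Since $\ell_0(e_j)=\ell_j(e_0)=1$ for $j\ge1$, it contains them all. Thus $H$ acts irreducibly.

By Burnside's theorem again, neither $\tr(XhA_u)$ nor $\tr(Y(hA_u)^{-1})$ vanishes identically for $h\in H$. As $H$ is an irreducible variety, neither does their product. The regular function in~\eqref{traces} is therefore nonzero at some point $(hA_u,B_u)$ of $G$, and hence at some point of the dense monoid.
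\end{proof}

\begin{lemma}\label{mesh}
For every word $w$ we have $\diam\Delta_w\le C/(1+\abs w)$.
\end{lemma}

\begin{proof}
For a prefix $u$ of $w$, let $c_j=\abs{A_ue_j}$. By induction $c_0\le\cdots\le c_n\le c_0+c_1$, and $c_n\le2c_0$ if $u$ is empty or ends with $1$. Appending a letter $a$ to $u$ multiplies the matrix of vertices of $\Delta_u$ on the right by a stochastic matrix, namely $B_a$ with its last column replaced by $(c_0e_0+c_1e_1)/(c_0+c_1)$. We must bound the norm on $E$ of the product of these matrices.

Mark in $w$ every maximal run $0^m$ with $m\ge n$, together with the letter following it, if any. Let $q=\lfloor m/n\rfloor$. By~\eqref{parab}, the first $qn$ letters of the run contribute a matrix whose $j$th column is $(c_je_j+qc_0e_0)/(c_j+qc_0)$. Its norm on $E$ is at most $2/(2+q)$.

At every unmarked letter we have $c_1\le2c_0$, so the nonzero entries of its matrix are at least $1/3$. By (P2), any $s=n(n+1)/2$ consecutive unmarked letters contribute a norm at most $1-3^{-s}$.

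Group each marked piece with the unmarked stretch that follows it. A group of length $m$ contributes at most $1/(1+cm)$, and an initial unmarked stretch of length $m$ at most $C/(1+cm)$. Since $\prod(1+cm_i)\ge1+c\sum m_i$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Since $\sigma\le1$, the condition $\beta\le\alpha_n$ means that $\sigma(w)\lambda(w)^\beta\le1$ for all $w$. If $b\kappa^\beta$ is bounded, this inequality follows by taking powers of $w$. Conversely, the inequality and Lemma~\ref{closing} give $b\kappa^\beta\le c^{-1-\beta}$. Now apply Proposition~\ref{criterion}.

(ii) Apply Lemma~\ref{segment} to $T$ and a segment $J$ of length at most $\delta$. As $T$ is Lipschitz, $1+t\ge c\log(1/\delta)$. The connected set $\Phi^{-1}(J)$ is covered by at most $2^K$ simplexes $\Delta_w$ with $\abs w=t$, so Lemma~\ref{mesh} gives the upper bound. For the lower bound, the points $e_0$ and $[e_1+me_0]$ are at distance $2/(m+1)$, while by (P1) and~\eqref{parab} their images are at distance at most $2^{1-m}$.
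\end{proof}

Formula~\eqref{alpha} approximates $\alpha_n$ from above. The numbers
$$
\beta_t=\min_{\abs w=t}\frac{-\log b(w)}{\log\kappa(w)}
$$
approximate it from below. Indeed, $\beta_t\le\alpha_n$ by submultiplicativity and Proposition~\ref{criterion}. Moreover $\beta_t\to\alpha_n$, because for $0<\beta<\alpha_n$ we have $b\kappa^\beta\le Cb^{1-\beta/\alpha_n}<1$ on all long words.

\section{Dependence on the dimension}

From now on $n\to\infty$, and the symbols $o$ and $O$ are uniform in all other data. Put
$$
k_0=\Bigl\lfloor\frac{n+1}2\Bigr\rfloor,\qquad k_1=\Bigl\lceil\frac{n+1}2\Bigr\rceil,\qquad\gamma=\gamma_n=2^{-k_0-1}+2^{-k_1-1}.
$$

\begin{theorem}\label{asymptotic}
We have $\alpha_n=(1+o(1))\,\gamma_n/\log n$.
\end{theorem}

We shall show that, in the long run, every $n$ letters decrease $\log b$ by at least $(1-o(1))\gamma$ and increase $\log\kappa$ by at most $(1+o(1))\log n$. We then construct a periodic word that is extremal in both respects at once.

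Both parts use a random walk. Let $(a_i)_{i\in\Z}$ be a binary sequence with $a_0=1$ and with bounded runs of zeros, and let $\pi(i)=\max\{j<i:a_j=1\}$. Define
$$
v_i=e_i\quad(0\le i\le n),\qquad v_i=\tfrac12\bigl(v_{i-n}+v_{\pi(i-n)}\bigr)\quad(i>n).
$$
By induction, the columns of $B_{a_1\ldots a_N}$ are $v_{\pi(N+1)},v_{N+1},\ldots,v_{N+n}$. The \emph{walk} moves from a site $i\in\Z$ either to $i-n$ (a \emph{short step}) or to $\pi(i-n)$ (a \emph{long step}), each with probability $1/2$. For the walk started at $i\ge0$, the first visited site that is $\le n$ has distribution $v_i$.

\begin{proposition}\label{contraction}
For every word $w$ we have
$$
b(w)\le\exp\bigl(-(1-o(1))\,\gamma\,(\abs w-2n^3)/n\bigr).
$$
\end{proposition}

\begin{proof}
Up to a remainder shorter than $n^3+n$, any word splits into blocks of length in $[n^3,n^3+n]$, each of which contains $0^n$ or ends with $1$. A block containing $0^n$ has $b\le1/2$, by~\eqref{parab}. So let $a_1\ldots a_N$ be a block that ends with $1$ and avoids $0^n$, and extend it by ones on both sides. All steps of the walk then have length in $[n,2n]$. Let $X_t,Y_t$ be walks started at sites $N\le X_0<Y_0\le N+n$. It suffices to show that
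$$
\Theta:=1-\tfrac12\abs{v_{X_0}-v_{Y_0}}\ge(1-o(1))n^2\gamma,
$$
and we may assume $\Theta\le n^2\gamma$.

Let $h(i)$ be the mass that $v_i$ gives to the set of coordinates where $v_{Y_0}$ exceeds $v_{X_0}$. Then $0\le h\le1$, the values of $h$ form a martingale along the walk until it reaches a site $\le n$, and
$$
\Theta=h(X_0)+\bigl(1-h(Y_0)\bigr).
$$

Put $R=\lfloor(\log n)^{1/3}\rfloor$ and $\varepsilon=1/R$. The \emph{level} of a path $\eta$ at time $t$ is $\eta_t+(n+1)t$. A short step raises the level by $1$, and a long step does not raise it. Let $f_X(s)$ be the least integer such that the level of $X$ at time $s$ is $\le f_X(s)$ with probability at least $\varepsilon$. Put $f_X^*(s)=\min(f_X(s),f_X(s+R))$, and define $f_Y,f_Y^*$ likewise. Both $f_X(s)-(n+1)s$ and $f_Y(s)-(n+1)s$ decrease by an amount in $[n,2n]$ at each step. Let $S=O(n^2)$ be the last time at which both are at least $2n^2$. Finally, let $G=k_1+1$.

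A site $i$ is \emph{bad} if $i>n$ and $h(i)<1-\varepsilon$. A \emph{safe path} is a possible initial trajectory of $Y$ that contains no bad site.

\smallskip
\noindent\emph{Claim.} For all but $o(n^2)$ of the times $1\le s\le S$, there is a safe path whose level is at most $f_Y^*(s)$ at all times in $[s+R^2,s+G]$.

\smallskip
\noindent\emph{Proof of Claim.} Call $s$ \emph{regular} if there is $s'\ge0$ such that
\begin{itemize}
\item[(a)] $s+R\le s'\le s+R^2$ and $f_Y(s')\le f_Y(s)$, or
\item[(b)] $s-R^2\le s'<s$ and $f_Y(s')<f_Y(s)$.
\end{itemize}
Two irregular times cannot differ by an amount in $[R,R^2]$, so there are only $O(n^2/R)$ irregular times up to $S$. Let $s$ be regular. If (a) is possible, choose $s'$ as in (a) with $f_Y(s')\le f_Y^*(s)$. Otherwise $f_Y^*(s)=f_Y(s)$, and we choose $s'$ as in (b).

Construct a random path as follows. Run $Y$ up to time $s'$, conditioned on having level at most $f_Y(s')$ at that time. Continue by long steps, except that in case (b) one of the next $\lfloor n/4\rfloor$ steps, chosen uniformly, is short. This path satisfies the required bound on the level.

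Up to time $t$, its law has density at most $\varepsilon^{-1}2^{\max(t-s',0)}$ with respect to the law of $Y$. In case (b), for $t\ge s'+n/4$, this bound can be divided by $\lfloor n/4\rfloor$. In all cases the density is at most
$$
\varepsilon^{-1}\bigl(\vartheta\,2^{t-s}+2^{n/4}\bigr),\qquad\text{where }\vartheta=2^{-R}+\frac{2^{R^2}}{\lfloor n/4\rfloor}=o(\varepsilon^2).
$$
Let $q_t$ be the probability that $Y$ first visits a bad site at time $t$. Optional stopping gives $\sum q_t\le\Theta/\varepsilon$. If the assertion of the Claim fails for $s$, the random path surely visits a bad site by time $s+G$, whence
$$
1\le\varepsilon^{-1}\sum_{t\le s+G}q_t\bigl(\vartheta\,2^{t-s}+2^{n/4}\bigr).
$$
Summing over such $s$ bounds their number by $\Theta\varepsilon^{-2}(\vartheta\,2^{G+1}+S\,2^{n/4})$. This is $o(n^2)$, because $\gamma2^G=O(1)$. The Claim is proved.

\smallskip
Next we observe that $X$ cannot be overtaken by a safe path without a chance of joining it. Let $\eta$ be safe, and suppose that $X_t>3n$ and $X_t-n\ge\eta_{t+1}$ for some $t$. For the least such $t$ we have $X_t\le\eta_t$: this is clear if $t=0$, and otherwise $X_t\le X_{t-1}-n<\eta_t$. Thus
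$$
\eta_{t+1}\le X_t-n\le\eta_t-n.
$$
Either $\eta_{t+1}=X_t-n$, or $\eta_{t+1}=\pi(\eta_t-n)=\pi(X_t-n)$. So $\eta_{t+1}$ is one of the two successors of $X_t$, and it exceeds $n$. It follows that $h(X_t)\ge(1-\varepsilon)/2$.

Let $s$ and $\eta$ be as in the Claim, let $g=\max(f_Y^*(s)-f_X(s),k_0-2)$, and suppose $g\le G$. Let $F_s$ be the event that $X$ has level at least $f_X(s)$ at time $s$, its $s$th step is long, and its next $g-1$ steps are short. Then $\Prob(F_s)\ge(\frac12-\varepsilon)2^{1-g}$. On $F_s$ we have $X_{s+g-1}>3n$ and
$$
X_{s+g-1}-n\ge f_X(s)+g-(n+1)(s+g)\ge\eta_{s+g},
$$
so that $X$ visits a site $>n$ where $h\ge(1-\varepsilon)/2$.

Two of the events $F_s$ are either incompatible or prescribe disjoint runs of short steps. Their intersection therefore has probability $O(2^{-n})$. Define
$$
\varphi(g)=2^{-1-\max(g,\,k_0-2)}\quad(g\le G),\qquad\varphi(g)=0\quad(g>G),
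$$
and note that $\varphi=O(\gamma)$. Optional stopping and the Bonferroni inequality give
\begin{equation}\label{flux1}
h(X_0)\ge\sum_{s=1}^S\varphi\bigl(f_Y^*(s)-f_X(s)\bigr)-o(n^2\gamma).
\end{equation}

Now exchange $X$ with $Y$, and $h$ with $1-h$. The Claim holds as before. Since $Y_1\le X_0$, the overtaking argument applies to the shifted walk $(Y_{t+1})$ and a safe path $\eta$ for $X$. The inequality needed is now $Y_{s+g-1}-n\ge\eta_{s+g-1}$, and it holds on the corresponding event when $g\ge n+1+f_X^*(s)-f_Y(s)$. Hence
\begin{equation}\label{flux2}
1-h(Y_0)\ge\sum_{s=1}^S\varphi\bigl(n+1+f_X^*(s)-f_Y(s)\bigr)-o(n^2\gamma).
\end{equation}

For given $s$, the arguments of $\varphi$ in~\eqref{flux1} and~\eqref{flux2} add up to $n+1-d_s$, where
$$
d_s=f_X(s)-f_X^*(s)+f_Y(s)-f_Y^*(s)\ge0.
$$
If one of the arguments is at most $k_0-2$, its term alone is at least $2\gamma$. This happens whenever $d_s\ge4$. Otherwise both arguments lie in $[k_0-1,G]$, and by convexity the two terms add up to at least $\gamma$. Letting $S'$ be the number of $1\le s\le S$ with $d_s\ge4$, we get
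$$
\Theta\ge(S+S')\gamma-o(n^2\gamma).
$$

By the definition of $S$, some $f\in\{f_X,f_Y\}$ has $f(0)-f(S)\ge n^3-nS-O(n^2)$. Summing $f(s)-f(s+R)\le\min(d_s,Rn)$ over $1\le s\le S$ gives
$$
R\bigl(f(0)-f(S)\bigr)\le3S+RnS'+O(R^2n).
$$
Therefore $S+S'\ge n^2-O(n)$, which completes the proof.
\end{proof}

We turn to the extremal word. Set
$$
l=\lfloor n/\log^2n\rfloor,\qquad Q=k_1+\lceil\log n\rceil,\qquad\delta=l/Q\sim2/\log^2n.
$$
For $m,s\in\Z$ let $k_m=k_{m\bmod2}$ and
$$
c_{2s}=s(n+1-\delta),\quad c_{2s+1}=c_{2s}+k_0,\quad t_m=\lfloor c_m\rfloor,\quad G_m=k_m-l-1.
$$
Put $a_i=0$ if $t_m<i\le t_m+G_m$ for some $m$, and $a_i=1$ otherwise. This sequence has period $D=t_{2Q}=Q(n+1)-l$, and we let $W=a_1\ldots a_D$. Its long runs of zeros will make $\sigma(W)$ close to $1$, and its runs of ones will make $\lambda(W)$ large.

Let $p_m=t_{m-1}+G_{m-1}+1$. The $m$th \emph{cell} is the integer interval $[p_m,p_{m+1})$. It consists of $l$ or $l+1$ ones, at the sites $p_m,\ldots,t_m$, followed by $G_m$ zeros. Note that $p_m-p_{m-2}\in\{n,n+1\}$. The \emph{phase} of a site $i$ in cell $m$ is $\theta=i-c_m$. The cell is described by
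$$
-l-1+\delta_m<\theta\le G_m,
$$
where $\delta_m=\delta$ for even $m$ and $\delta_m=0$ for odd $m$; its ones are the sites with $\theta\le0$.

From phase $\theta$ in cell $m$, the walk moves as follows.
\begin{itemize}
\item A short step leads to phase $\theta+1-\delta$ in cell $m-2$. If this number exceeds $G_m$, the step leads to $p_{m-1}$ instead.
\item If $\theta>0$, a long step leads to $t_{m-2}$.
\item If $\theta\le0$, a long step leads to phase $\theta-\delta$ in cell $m-2$. If this number is at most $-l-1+\delta_m$, the step leads to $t_{m-3}$ instead.
\end{itemize}
We call the two exceptional moves \emph{escapes}. They are the only moves that change the parity of the cell.

\begin{lemma}\label{escape}
For $S\ge n$, the walk started at $t_m$ escapes within $S$ steps with probability at most $(1+o(1))S\,2^{-k_m-1}$.
\end{lemma}

\begin{proof}
Write $k=k_m$, and let $\theta_s\in(-1,0]$ be congruent to $t_m-c_m-s\delta$ modulo $1$. Until the first escape, the phase at time $s$ is congruent to $\theta_s$. It is at most $\theta_s$ if $s=0$ or if the $s$th step is long.

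If the first escape is a short step, it ends a run of $j$ short steps that starts at such a time $s$, and $\theta_s+j(1-\delta)>k-l-1$. Since $l=Q\delta$ and $(Q-k+2)\delta=o(1)$, this forces $j\ge k-1$. It forces $j\ge k$ unless $\theta_s>-(Q-k+1)\delta$, which happens for only $o(S)$ values of $s<S$. So these escapes have total probability at most $(1+o(1))S\,2^{-k-1}$.

If the first escape is a long step, consider the last earlier time $s$ at which the phase exceeds $-1$. From then on, short steps add $1-\delta$ to the phase and long steps subtract $\delta$. The net descent, counting the last step, exceeds $l-\delta=(Q-1)\delta$. For $\mu=1-1/n$ and large $n$ we have
$$
\tfrac12\bigl(2^\mu+2^{-\mu(1-\delta)/\delta}\bigr)\le1,
$$
because $2^{-1/\delta}$ decays faster than any power of $n$. For a free walk with these two increments, $2^{\mu\cdot\text{descent}/\delta}$ is thus a supermartingale. For each $s$, such a descent therefore has probability at most $2^{-\mu(Q-1)}=o(2^{-k})$. Summing over $s$ concludes the proof.
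\end{proof}

\begin{proposition}\label{slow}
We have $-\log\sigma(W)\le(1+o(1))\,Q\gamma$.
\end{proposition}

\begin{proof}
Fix $0<\tau<1/10$, let $j=\lfloor\tau/(Q\gamma)\rfloor$, and let $B=B_W^j$. The columns of $B^2$ include $v_{t_m}$ for $m=4jQ$ and $m=4jQ+1$. Unless one of the two corresponding walks escapes, they stop in cells of different parity. Lemma~\ref{escape} and Proposition~\ref{contraction} therefore give
\begin{equation}\label{twonorms}
\norm{B^2}_E\ge1-2\tau-o(1),\qquad\norm{B}_E\le e^{-\tau}+o(1).
\end{equation}

We show that $B|_E$ is within $o(1)$ of an operator of rank one. A walk visits each cell at most once. We can thus couple all walks by tossing one coin per cell, which decides the type of every step taken from that cell. Consider the following pattern: the cells $m+2,m+1,m$ are long, the next $4l$ cells downwards are short, and the next two are long. It has probability $2^{-4l-5}=2^{-o(n)}$.

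Any walk arriving from above visits one of the first three cells of the pattern, and leaves them for a phase in $(-l-1,0]$. It then takes $2l-1$ or $2l$ short steps, without escaping, and reaches a positive phase. The following long step brings it to one of the two sites $t_{m-4l-3}$ and $t_{m-4l-4}$.

Let $L=\lfloor2^{n/4}\rfloor$, and for $i=0,1$ let $P_i$ and $P_i'$ be the walks started at $t_{4L+i}$ and $t_{2L+i}$. With probability $1-o(1)$, none of these four walks escapes before stopping, and the pattern occurs both between the cells $2L+10$ and $4L$ and between the cells $10$ and $2L$. On this event, every walk started in $[jD,jD+n]$ merges with some $P_i$ at the upper pattern, and $P_i$ merges with $P_i'$ at the lower one. Here $i$ is the parity of the first cell $\le2L+1$ that the walk visits, and this parity is independent of $P_0'$ and $P_1'$. So every column of $B$ is within $o(1)$ of a convex combination of $v_{t_{2L}}$ and $v_{t_{2L+1}}$.

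We may thus write $B|_E=\omega f+F$, where $\omega\in E$ is a unit vector, $f$ is a linear form of norm at most $1+o(1)$, and $\norm F=o(1)$. Since $(\omega f)^2=f(\omega)\,\omega f$, the bounds~\eqref{twonorms} yield
$$
\abs{f(\omega)}\ge(1-2\tau)e^{\tau}-o(1).
$$
For real $z$ with $\abs z\ge1/4$, the function $f\bigl((I-F/z)^{-1}\omega\bigr)$ is continuous and equals $f(\omega)+o(1)$. Hence it has a fixed point $z=f(\omega)+o(1)$, and then $(I-F/z)^{-1}\omega$ is an eigenvector of $B$ with eigenvalue $z$. Consequently $-j\log\sigma(W)\le\tau+O(\tau^2)+o(1)$. As $\tau$ is arbitrarily small, the proposition follows.
\end{proof}

\begin{proposition}\label{growth}
We have $\log\lambda(W)\ge(1-o(1))\,Q\log n$.
\end{proposition}

\begin{proof}
For $i\ge1$ let $z_i$ be the $0$th coordinate of $(-1)^{a_1+\cdots+a_{i-1}}A_{a_1\ldots a_{i-1}}^{-1}e_0$, and put $z_i=0$ for $i\le0$. Let $i'$ be the first of the sites $i-n,i-2n,\ldots$ that carries a $1$. From~\eqref{inv} we get $z_1=\cdots=z_{n+1}=1$ and
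$$
z_{i+1}-z_i=-(-1)^{a_{i'}+\cdots+a_{i-1}}z_{i'}\qquad(i\ge1).
$$
We call this the \emph{increment at $i$}. The sites $i$ of cell $m$ are of two kinds.
\begin{itemize}
\item[(I)] $p_{m-2}\le i-n\le t_{m-2}$. This holds for $p_m\le i<t_m$, possibly for $i=t_m$, and for no other $i$. The interval $[i-n,i)$ contains $n-G_0-G_1=2l+1$ ones, so the increment is $z_{i-n}$.
\item[(II)] The remaining sites. By the rule for short steps, $i'=i-jn=p_{m+1-2j}$ for some $j\ge1$; in particular, distinct sites of the cell have distinct $j$. The value $j=1$ occurs exactly when $p_{m+1}-p_{m-1}=n+1$, at $i=p_{m+1}-1$. In that case $[i-n,i)$ contains $2l+2$ ones, and the increment is $-z_{p_{m-1}}$.
\end{itemize}

Let $\zeta_m=z_{t_m}$. For large $n$ we prove by induction on $m$ that:
\begin{itemize}
\item[(a)] $\abs{z_i}\le\zeta_m$ for all $i\le t_m$;
\item[(b)] $z_{p_m}\ge-\zeta_{m-1}/8$;
\item[(c)] $\zeta_{m-1}/2\le z_{p_m+1}\le z_{p_m+2}\le\cdots\le z_{t_m}$;
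\item[(d)] $\zeta_m\ge(l/4)\,\zeta_{m-3}$.
\end{itemize}
These are clear for $m\le2$, since $t_2=n$. Let $m\ge3$, and consider the increments at the sites of $[t_{m-1},p_m)$. At most one is of kind (I), and it equals $\zeta_{m-3}$. Those of kind (II) with $j\ge2$ have total absolute value at most $\sum_{j\ge2}\zeta_{m-2j}\le3\zeta_{m-4}$, by (a) and (d). The one with $j=1$, if present, lies in $[-\zeta_{m-2},\zeta_{m-3}/8]$. Therefore
\begin{equation}\label{gap}
-3\zeta_{m-4}\le z_i\le\zeta_{m-1}+5\zeta_{m-3}\qquad(t_{m-1}\le i\le p_m),
\end{equation}
and (b) follows from (d) for $m-1$.

If $p_m-p_{m-2}=n+1$, the increments at $p_m-1$ and $p_m$ add up to
$$
z_{p_{m-2}+1}-z_{p_{m-2}}=z_{p_{m-2}-n}\ge-\zeta_{m-4}.
$$
If $p_m-p_{m-2}=n$, there is no increment with $j=1$, and the increment at $p_m$ is $z_{p_{m-2}}\ge-\zeta_{m-3}/8$. In both cases
$$
z_{p_m+1}\ge\zeta_{m-1}-4\zeta_{m-4}-\zeta_{m-3}/8\ge\zeta_{m-1}/2.
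$$
There are at least $l-2$ sites strictly between $p_m$ and $t_m$. By (c) for $m-2$, the increment at each of them is at least $\zeta_{m-3}/2$. This proves (c) and gives $\zeta_m\ge\zeta_{m-1}+(l/4)\zeta_{m-3}$. The last inequality implies (d) and, together with~\eqref{gap}, also (a). The induction is complete.

By (I) and (c), for $m\ge1$ and $0\le i\le l-3$ we have
$$
z_{p_m+i+2}\ge z_{p_m+i+1}+z_{p_{m-2}+i+1}.
$$
Pascal's rule then gives $z_{p_{m+2j}+i+1}\ge\frac12\binom ij\zeta_{m-1}$ for $j\ge0$ and $0\le i\le l-2$. In particular,
$$
\zeta_{m+2j}\ge\frac12\binom{l-2}{j}\zeta_{m-1}.
$$
One period of the sequence spans $2Q$ cells. Iterating the last inequality, we obtain for each fixed $j\ge1$
$$
\log\rho(A_W^{-1})\ge\frac{2Q}{2j+1}\log\Bigl(\frac12\binom{l-2}{j}\Bigr)\sim\frac{2j}{2j+1}\,Q\log n.
$$
Since $\rho(A_W)\ge1$ and $j$ is arbitrary, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asymptotic}]
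The upper bound follows from~\eqref{alpha} and Propositions~\ref{slow} and~\ref{growth}. For the lower bound, let $\abs u=n$. The column sums of $A_u$ are at most $2$, and by~\eqref{inv} the entries of $A_u^{-1}$ lie in $\{0,\pm1\}$. So $\kappa(u)\le2n+2$. Applying this bound and Proposition~\ref{contraction} to the powers of any word $w$, we get
$$
\log\lambda(w)\le\frac{\abs w}{n}\log(2n+2),\qquad-\log\sigma(w)\ge(1-o(1))\frac{\abs w}{n}\,\gamma.
$$
The lower bound now follows from~\eqref{alpha}.
\end{proof}

We close with the first few dimensions. For $n=1$ the infimum~\eqref{alpha} is Salem's exponent, attained at $w=1$. For $n=2$ the word $01$ has $\sigma=1/2$ and $\lambda=\bigl(\frac{1+\sqrt5}2\bigr)^2$, so that $\alpha_2\le\alpha_1$. We expect equality, but have not proved it. For $n=3$ the matrices $A_1$ and $B_1$ have characteristic equations $z^4=z+1$ and $2z^4=z+1$, and the word $1$ already gives $\alpha_3<1/4$. The entropy computation at the end of~\cite{panti} suggests that $\Phi$ becomes less singular at typical points as $n$ grows. By Theorem~\ref{asymptotic}, its uniform regularity instead deteriorates exponentially.

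\end{document}
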